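\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{example}[theo]{Example}
\newtheorem{assumption}[theo]{Assumption}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\title{The universal load exponent of scale-free\\ inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study load and betweenness centrality on directed and undirected inhomogeneous random graphs. Goh, Kahng and Kim conjectured in 2001 that the load has a power-law distribution whose exponent, which they estimated to be $2.2$, is the same for all degree exponents $\gamma\in(2,3]$. We prove that for $2<\gamma<3$ the exponent is indeed universal, and that its value is $2$. This holds for every way of routing along shortest paths, and over the whole polynomial range of loads. For betweenness we also show that the score of a random vertex, divided by the size of the graph, converges weakly to a random variable $\cB$ with
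$$P(\cB>x)\sim\frac{\Psi(\log\log x)}{x\log x},\qquad x\to\infty,$$
where $\Psi$ is a sum of two positive periodic functions.
\end{abstract}

\section{Introduction}

A basic question about a scale-free network is how the power law of its degrees shapes the distribution of a centrality measure. For PageRank much is known. Chen, Litvak and Olvera-Cravioto \cite{CLO} proved that it inherits the exponent of the in-degree on the directed configuration model, and Lee and Olvera-Cravioto \cite{LO} proved the same on inhomogeneous random digraphs. Later work covers dependent in- and out-degrees \cite{O}, general local limits \cite{GHL} and undirected graphs \cite{HHL}. These limit theorems use the damping factor, which makes PageRank nearly a function of a bounded neighborhood.

Our subject is the centralities built from shortest paths, namely betweenness \cite{F} and load \cite{GKK}. They measure the traffic through a vertex when every vertex sends one unit to every other. They involve no damping, and local convergence does not apply to them directly; see the discussion in \cite{EHNP}. Goh, Kahng and Kim \cite{GKK} simulated directed and undirected inhomogeneous random graphs with degree exponent $\gamma\in(2,3]$. They found a load density decaying like $x^{-2.2}$ and conjectured that this exponent is universal. A classification of scale-free networks was then based on it \cite{GOJKK}. Barth\'elemy \cite{B} measured exponents that vary with $\gamma$ and rejected universality, while the reply \cite{GGKK} maintained that the question was open. The exponent $2$ is known for preferential attachment trees \cite{SAK,BR}, and Kitsak et al.\ \cite{K} argued non-rigorously that it applies to all non-fractal scale-free networks. We know of no earlier rigorous determination of the exponent for these random graphs.

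We settle the question for $2<\gamma<3$, on the independent-edge version of the model in \cite{GKK}. Theorem~\ref{T.Universal} shows that, in a graph with $n$ vertices, the fraction of vertices with load above $nx$ is
$$x^{-1+o(1)},\qquad 1\ll x\le n^{1-\eps}.$$
Thus the exponent is universal, but it equals $2$. It depends neither on the degree exponents nor on the mean degree, and it does not depend on how ties between shortest paths are broken. For betweenness, Theorem~\ref{T.Betweenness} identifies the limiting distribution and its exact tail, which contains a logarithmic correction. The endpoint $\gamma=3$ of the conjectured range is not covered.

Section~\ref{S.Model} defines the graphs and their local limit. Section~\ref{S.Load} states the two theorems and the three steps that lead to them. All proofs are in Section~\ref{S.Proofs}.

\section{A family of scale-free random graphs}\label{S.Model}

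Each vertex $i\in V_n=\{1,\dots,n\}$ has an in-weight $W_i^-$ and an out-weight $W_i^+$. In the \emph{directed model}, the edges $(i,j)$, $i\ne j$, are present independently with probabilities $p_{ij}$. In the \emph{undirected model}, the two weights coincide, $p_{ij}=p_{ji}$, and one coin is tossed for each unordered pair. We regard an undirected edge as two opposite directed edges. Every statement below concerns both models, under the following standing assumption.

\begin{assumption}\label{A.Model}
Let $a,b\in(0,1)$ satisfy $a+b>1$.
\begin{enumerate}
\item[a)] The functions $w^\pm:(0,1]\to(0,\infty)$ are nonincreasing, and for some $c_\pm,\eps_0>0$,
$$w^+(u)=c_+u^{-a}(1+O(u^{\eps_0})),\qquad w^-(u)=c_-u^{-b}(1+O(u^{\eps_0})),\qquad u\downarrow0.$$
In the undirected model, $w^-=w^+$.
\item[b)] $W_i^\pm=w^\pm(u_i)$, where the deterministic labels $u_i=u_i^{(n)}$ satisfy $\max_i|u_i-i/n|\to0$, and $nu_i/i$ is bounded away from zero and infinity.
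\item[c)] $r_{ij}/(1+r_{ij})\le p_{ij}\le r_{ij}\wedge1$, where $r_{ij}=W_i^+W_j^-/L_n$ and $L_n/n\to1$.
\end{enumerate}
\end{assumption}

Any other positive limit of $L_n/n$ can be absorbed into the weights.

\begin{example}
The choices $p_{ij}=r_{ij}\wedge1$, $p_{ij}=1-e^{-r_{ij}}$ and $p_{ij}=r_{ij}/(1+r_{ij})$ give the Chung-Lu, Norros-Reittu and generalized random graphs, as in \cite{LO}. The second choice, with $u_i=i/n$ and pure powers $w^\pm$, is the static model of \cite{GKK} run for a Poisson number of edge insertions. As in \cite{GKK}, vertices of large in-weight also have large out-weight.
\end{example}

We write $W^\pm(A)=\sum_{v\in A}W_v^\pm$, and $c,C$ for positive constants whose values may change. The \emph{height} of $v\in V_n$ is $\ell(v)=\log(n/v)$. Then
\begin{equation}\label{eq:weights}
ce^{a\ell(v)}\le W_v^+\le C_0e^{a\ell(v)},\qquad ce^{b\ell(v)}\le W_v^-\le C_0e^{b\ell(v)}
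\end{equation}
for a fixed $C_0\ge1$. Set
$$\kappa_+=\frac{1-b}{a},\qquad\kappa_-=\frac{1-a}{b},\qquad\lambda_\pm=\log(1/\kappa_\pm).$$
Note that $\kappa_\pm\in(0,1)$ and $a+b-1=a(1-\kappa_+)=b(1-\kappa_-)$. Reversing all edges exchanges $+$ with $-$ and $a$ with $b$, so every definition and result has a \emph{reversed version}. We abbreviate $\kappa=\kappa_+$ and $\lambda=\lambda_+$.

\subsection{Degree distributions and the local limit}

Define a random tree $\cT$ as follows. A vertex with label $u\in(0,1]$ has weights $w^\pm(u)$. The root $\emptyset$ has a uniform label $U$, and we put $W^\pm=w^\pm(U)$. In the directed model, each vertex $v$ receives new out-neighbors and new in-neighbors whose labels form independent Poisson processes with intensities $W_v^+w^-(u)\,du$ and $W_v^-w^+(u)\,du$. In the undirected model there is one such process, and its points are joined to $v$ in both directions. The following fact is standard; compare \cite[Chapter 3]{H}.

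\begin{lemma}\label{L.Local}
The balls of any fixed radius around two independent uniform vertices, taken in the underlying undirected graph and marked with weights and edge directions, converge in distribution to the corresponding balls of two independent copies of $\cT$.
\end{lemma}

The limiting degrees are therefore mixed Poisson, with power-law exponents $\gamma^+=1+1/a$ and $\gamma^-=1+1/b$. In the undirected model our conditions on $a,b$ say exactly that $2<\gamma<3$. In the directed model they allow, in particular, every pair $(\gamma^-,\gamma^+)\in(2,3]^2$ other than $(3,3)$.

Let $q^+$ be the probability that infinitely many vertices of $\cT$ can be reached from $\emptyset$, and let $q^-$ be its reversed version.

\section{Load and betweenness}\label{S.Load}

Let $d(s,t)$ be the directed distance from $s$ to $t$, and call a shortest directed path a \emph{geodesic}. A \emph{routing} assigns to every pair $s\ne t$ with $d(s,t)<\infty$ a probability distribution on the geodesics from $s$ to $t$. It may depend on the graph in any way. The \emph{load} of $v$ is
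$$\Lambda_v=\sum_{s,t}\pi_{st}(v),$$
where $\pi_{st}(v)$ is the probability that $v$ is an interior vertex of the chosen geodesic. We set $\pi_{st}=0$ if $s=t$ or $d(s,t)=\infty$.

The load of \cite{GKK} is obtained by splitting the traffic evenly at each branching point. The \emph{betweenness} $B_v$ is the load obtained by choosing the geodesic uniformly.

\subsection{Load on inhomogeneous random graphs}

Our main result is the following. Since $\Lambda_v\le n^2$, its range of $x$ is essentially the largest possible.

\begin{theo}\label{T.Universal}
For every $\eps\in(0,1)$ there is an $x_0$ such that the following holds whenever $x_0\le x\le n^{1-\eps}$. With probability at least $1-\eps$, simultaneously for all routings,
$$x^{-1-\eps}\le\frac1n\,\#\{v\in V_n:\Lambda_v>nx\}\le x^{-1+\eps}.$$
\end{theo}

For betweenness we can say more. Let $A_k(s)=\{y:d(s,y)=k\}$. If $A_k(s)\neq\varnothing$ and the geodesics from $s$ to all vertices within distance $k$ are unique, define
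$$\Theta_k(s,v)=\frac{W^+(\{y\in A_k(s):\text{the geodesic from $s$ to $y$ contains }v\})}{W^+(A_k(s))}.$$
Otherwise set $\Theta_k(s,v)=0$. On $\cT$ this mass concentrates on a single ray.

\begin{lemma}\label{L.Ray}
Almost surely there is a map $\varphi$, sending each vertex $s\in\cT$ from which infinitely many vertices can be reached to an out-neighbor with the same property, such that for all $j\ge1$ we have $\varphi^j(s)\in A_j(s)$ and $\Theta_k(s,\varphi^j(s))\to1$ as $k\to\infty$.
\end{lemma}

Let $D^+=\#\{s:\varphi^j(s)=\emptyset\text{ for some }j\ge1\}$, let $D^-$ be its reversed version, and set
$$\cB=q^-D^++q^+D^-.$$
In the undirected model the two terms are equal. Below, $\xi$ is a uniformly chosen vertex of $V_n$.

\begin{theo}\label{T.Betweenness}
\begin{enumerate}
\item[a)] $B_\xi/n\Rightarrow\cB$. Moreover, the empirical distribution of $(B_v/n)_{v\in V_n}$ converges weakly, in probability, to the law of $\cB$.
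\item[b)] There are continuous, strictly positive functions $\Psi_\pm$, with periods $\lambda_\pm$ and $\int_0^{\lambda_\pm}\Psi_\pm=q^-q^+$, such that
$$P(\cB>x)\sim\frac{\Psi_+(\log\log x)+\Psi_-(\log\log x)}{x\log x},\qquad x\to\infty.$$
\end{enumerate}
\end{theo}

\begin{remark}
By \eqref{eq:condlimit} below, given $U=u$ with $u$ small, $\cB$ is of order $1/(u\log(1/u))$. In the undirected model this is $W^{\gamma-1}/\log W$ in terms of the weight $W$. The logarithm may also explain the value found in \cite{GKK}: the density $1/(x^2\log x)$ has log-log slope $-(2+1/\log x)$, which is $-2.2$ at $x\approx150$.
\end{remark}

\subsection{Deriving the universal exponent}

The reason for the exponent is as follows. Along a geodesic, the height grows by a factor of about $1/\kappa$ per step as one moves away from the source. A positive fraction of the $n^2$ units of traffic therefore visits a height close to any given $Y$. About $ne^{-Y}$ vertices have such a height, so each carries about $ne^{Y}$ units, whatever $a$ and $b$ are. We make this precise in three steps.

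\subsubsection{Geodesics visit every height}

\begin{prop}\label{P.Climb}
For every $\eps>0$ and every sufficiently small $\eta>0$ there are $c_0,X_0>0$ with the following property. For each $X\in[X_0,\log n]$ there are $Y\in[X,(1+\eta)X]$ and an integer $1\le i\le\lambda^{-1}\log Y$ such that, with probability at least $1-\eps$, at least $c_0n^2$ pairs $(s,t)$ are \emph{good}. This means that $i<d(s,t)<\infty$ and that every geodesic $v_0,v_1,\dots$ from $s$ to $t$ satisfies $\ell(v_i)\ge(1-\eta)Y$ and
\begin{equation}\label{eq:barrier}
\ell(v_l)\le(1+\eta)\kappa^{i-l}Y,\qquad0\le l\le i.
\end{equation}
\end{prop}

The proof uses two tools from the study of typical distances: greedy paths towards the hubs \cite{NR} and truncated path counting \cite{DMM}. We tune the heights of $s$ and $t$ so that a geodesic has no room to fall behind the greedy path.

\subsubsection{A typical vertex is used only near the ends of a geodesic}

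Let $N_v(K)$ be the number of pairs $(s,t)$ such that $v$ lies on some geodesic from $s$ to $t$, $d(s,v)>K$ and $d(v,t)>K$.

\begin{prop}\label{P.Middle}
For every $\eps>0$ there are constants $C,T_0$ and events $\Omega_n$, with $P(\Omega_n)\ge1-\eps$ for large $n$, such that:
\begin{enumerate}
\item[a)] on $\Omega_n$, all finite distances are at most $C\log n$;
\item[b)] if $T_0\le T\le(\log\log n)^2$ and $K\ge T^C$ is an integer, then $P(\Omega_n,\,N_\xi(K)>n^{2/3})\le e^{-T}$.
\end{enumerate}
\end{prop}

Here we let two breadth-first searches compete, one started at $v$ and one at the hubs. Such competitions were studied, between two typical vertices, in \cite{HK}. Propositions~\ref{P.Climb} and~\ref{P.Middle} lead to the lower and upper bounds in Theorem~\ref{T.Universal}, respectively.

\subsubsection{A uniform geodesic starts along the dominant ray}

\begin{prop}\label{P.Ends}
For the uniform routing and every fixed $K$,
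$$\lim_{k\to\infty}\limsup_{n\to\infty}E\Bigg[\sum_{v:\,1\le d(\xi,v)\le K}\bigg|\frac1n\sum_t\pi_{\xi t}(v)-q^-\Theta_k(\xi,v)\bigg|\Bigg]=0.$$
\end{prop}

Together with Proposition~\ref{P.Middle}, this reduces Theorem~\ref{T.Betweenness} to a calculation on $\cT$.

\section{Proofs}\label{S.Proofs}

We first treat the tree, then the three propositions, and finally the two theorems.

\subsection{Proofs of Lemmas~\ref{L.Local} and~\ref{L.Ray}}

\begin{proof}[Proof of Lemma~\ref{L.Local}]
Explore the two balls one vertex at a time. For a vertex $i$ with bounded weights, $\max_j(r_{ij}+r_{ji})\to0$, so $p_{ij}/r_{ij}\to1$ uniformly in $j$. By \eqref{eq:weights} the weights are uniformly integrable, so the measure with mass $W_j^-/L_n$ at each $u_j$ converges weakly to $w^-(u)\,du$. Hence the labels of the new out-neighbors of $i$ converge to the Poisson process used in $\cT$, and likewise for in-neighbors. An additional edge among finitely many discovered vertices has probability $o(1)$. The weights converge along with the labels because $w^\pm$ are continuous almost everywhere.
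\end{proof}

Define
$$f(z)=E[W^-(1-e^{-zW^+})],\qquad g(z)=E[1-e^{-zW^+}].$$
With $A=c_-c_+^\kappa\,\Gamma(1-\kappa)/(a\kappa)$ we have, as $z\downarrow0$,
\begin{equation}\label{eq:f}
f(z)=Az^\kappa(1+O(z^c)),\qquad zf'(z)=\kappa Az^\kappa(1+O(z^c)).
\end{equation}
Indeed, if $w^\pm$ are replaced by pure powers and the integral over $u$ is extended to $(0,\infty)$, these formulas hold without error terms. We may assume $\eps_0<a+b-1$. The replacement then changes $f(z)$ and $zf'(z)$ by at most
$$C\int_0^1u^{\eps_0-b}(1\wedge zu^{-a})\,du+Cz\int_1^\infty u^{-a-b}\,du=O(z^{\kappa+\eps_0/a}).$$

The function $f$ is bounded, increasing and strictly concave, with $f(0)=0$ and $f'(0+)=\infty$. So it has a unique positive fixed point $z_*$, its iterates satisfy $f^k(z)\to z_*$ for all $z>0$, and it maps $(0,z_*)$ bijectively onto itself. Strict concavity and \eqref{eq:f} give
\begin{equation}\label{eq:elastic}
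\bar\kappa:=\sup_{0<z\le z_*}zf'(z)/f(z)<1.
\end{equation}
In particular $f'(z_*)<1$.

For a rooted weighted tree $T$, let $S_k(T)$ be the total out-weight of generation $k$. We say that $T$ has \emph{clock} $\zeta(T)\in(0,z_*]$ if $f^{-k}(z)S_k(T)$ tends to $0$ for $0<z<\zeta(T)$ and to $\infty$ for $\zeta(T)<z<z_*$. If the finitely many subtrees $T_1,T_2,\dots$ rooted at the children of the root have clocks, then $T$ has clock
\begin{equation}\label{eq:clock}
\zeta(T)=\min_if(\zeta(T_i)),\qquad\min\varnothing:=z_*.
\end{equation}
A \emph{forward tree} is a branching process in which the children of $v$ have Poisson labels with intensity $W_v^+w^-(u)\,du$. The martingale in the next proof goes back to Grey \cite{G}. Lemma~\ref{L.Ray} is a form of the coalescence found by Athreya \cite{A}.

\begin{lemma}\label{L.Clock}
A forward tree whose root has out-weight $w$ almost surely has a clock $\zeta$, and $P(\zeta>z)=e^{-zw}$ for $0<z<z_*$. Almost surely, $\zeta=z_*$ if and only if the tree is finite. In particular, $q^+=g(z_*)$.
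\end{lemma}

\begin{proof}
Given the first $k$ generations, $e^{-zS_{k+1}}$ has mean $e^{-f(z)S_k}$. So $\exp(-f^{-k}(z)S_k)$ is a bounded martingale. Hence $X(z)=\lim_kf^{-k}(z)S_k$ exists in $[0,\infty]$, and $E[e^{-X(z)}]=e^{-zw}$. For $z<z'<z_*$, \eqref{eq:elastic} gives
$$\log\big(f^{-k}(z')/f^{-k}(z)\big)\ge\bar\kappa^{-k}\log(z'/z)\to\infty.$$
Thus $X(z)>0$ implies $X(z')=\infty$. Applying this to rational $z$ produces a threshold $\zeta$ with $P(\zeta>z)\le e^{-zw}\le P(\zeta\ge z)$, which identifies its law. A finite tree has clock $z_*$. The extinction probability is $\lim_k\exp(-wf^k(\infty))=e^{-wz_*}=P(\zeta=z_*)$, so the converse holds almost surely.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L.Ray}]
For $s\in\cT$, let $T_s$ be the tree of vertices reachable from $s$, rooted at $s$. For an out-neighbor $v$ of $s$, let $T_{sv}$ be the subtree of $T_s$ rooted at $v$.

Condition on a ball around $\emptyset$ that contains $s$ and its neighbors. Each $T_{sv}$ consists of a finite part and finitely many independent forward trees, and different $v$ use different forward trees. By \eqref{eq:clock} and Lemma~\ref{L.Clock}, the trees $T_{sv}$ have independent clocks, which have no atoms below $z_*$ and are below $z_*$ exactly for the infinite trees. So if $T_s$ is infinite, there is a unique $v=:\varphi(s)$ with the smallest clock. Taking $z$ slightly above this clock shows that $S_k(T_{sv'})/S_k(T_{sv})\to0$ for all $v'\neq v$. Hence $\Theta_k(s,\varphi(s))\to1$.

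Next, for $v=\varphi(s)$,
\begin{equation}\label{eq:ray}
\varphi(v)\ne s,\qquad\zeta(T_v)=\zeta(T_{sv}),\qquad\zeta(T_s)=f(\zeta(T_v)).
\end{equation}
In the directed model this is clear, since $T_v=T_{sv}$. In the undirected model it follows from \eqref{eq:clock}, which gives
$$\zeta(T_{vs})>f(\zeta(T_{sv}))>\zeta(T_{sv})>\min_{y\ne s}\zeta(T_{vy}).$$
So $\varphi(v)$ is the child of $v$ with the smallest clock inside $T_{sv}$, and the lemma follows by induction on $j$.
\end{proof}

\subsection{Proof of Proposition~\ref{P.Climb}}

Comparing sums with integrals, \eqref{eq:weights} gives, for $\beta\ge0$ and $x>0$,
\begin{equation}\label{eq:sums}
\frac1{L_n}\sum_{v:\,\ell(v)\le\beta}W_v^-W_v^+\le Ce^{(a+b-1)\beta},\qquad\frac1{L_n}\sum_vW_v^-\Big(1\wedge\frac{W_v^+}x\Big)\le Cx^{-\kappa}.
\end{equation}
Define the \emph{core} $\cK=\{1,\dots,\lceil(\log n)^2\rceil\}$. We need lower and upper bounds on the growth of heights.

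\begin{lemma}\label{L.Growth}
For every $\delta\in(0,1)$ there are $M_\delta,c_\delta>0$ such that the following hold for $\ell_0\ge M_\delta$.
\begin{enumerate}
\item[a)] Let $\ell(s)=\ell_0$. There is a walk $s=v_0,v_1,\dots$, which at each step stays put or follows an edge to a vertex of smaller index, such that with probability at least $1-e^{-3\ell_0}$, for every $l$, either $v_l\in\cK$ or $\ell(v_l)\ge(1-\delta)\kappa^{-l}\ell_0$. On this event, the walk examines only edges out of vertices that it leaves.
\item[b)] Condition on the breadth-first exploration from a vertex $s$ up to level $i$, and let $F_0\subseteq A_i(s)$ satisfy $W^+(F_0)\le C_0e^{a\ell_0}$. Let $F_{l+1}$ be the set of vertices of $A_{i+l+1}(s)$ with an in-neighbor in $F_l$. With probability at least $1-e^{-c_\delta\ell_0}$, for all $l\geq0$ and $v\in F_l$,
$$W^+(F_l)\le\exp\big((1+\delta)a\kappa^{-l}\ell_0\big),\qquad\ell(v)\le(1+\delta)\kappa^{-l}\ell_0.$$
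\end{enumerate}
\end{lemma}

\begin{proof}
a) Put $\ell_{l+1}=(a\ell_l-2\log\ell_l)/(1-b)$. For large $\ell_0$ this sequence grows geometrically and $\sum_l\ell_l^{-1}\log\ell_l$ is small, so $\ell_l\ge(1-\delta)\kappa^{-l}\ell_0$.

Let $m_l=|\cK|\vee\lfloor ne^{-\ell_l}\rfloor$. We try to keep $v_l\le m_l$. If $v_l\le m_{l+1}$, the walk stays put. Otherwise it moves to an out-neighbor in $\{1,\dots,m_{l+1}\}$, and fails if there is none. In this second case $v_l\notin\cK$, so $\ell_l\le\ell(v_l)\le\log n$. Write $m=m_{l+1}$. All $y\le m$ satisfy $r_{v_ly}\ge r:=ce^{a\ell_l}(n/m)^b/n$. Moreover $mr\ge c\ell_l^2$ and $m\ge(\log n)^2\ge\ell_l^2$. These pairs have not been examined before, so the step fails with conditional probability at most
$$(1+r)^{-m}\le e^{-m(r\wedge1)/2}\le e^{-c\ell_l^2}.$$
The sum over $l$ is at most $e^{-3\ell_0}$ when $\ell_0$ is large.

b) Condition on the exploration up to level $i+l$. By \eqref{eq:sums}, the probability that $W^+(F_{l+1})>x$ is at most the mean of $\sum_{v\in F_{l+1}}(1\wedge W_v^+/x)$, which is at most $CW^+(F_l)x^{-\kappa}$. Take
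$$\log x_l=a\ell_0\big((1+\delta/2)\kappa^{-l}-(\delta/4)\kappa^{-l/2}\big).$$
Then $W^+(F_0)\le x_0$, and the probability that $W^+(F_l)>x_l$ for some $l$ is at most
$$C\sum_{l\ge0}x_lx_{l+1}^{-\kappa}=C\sum_{l\ge0}\exp\big(-a\ell_0(\delta/4)(1-\sqrt\kappa)\kappa^{-l/2}\big)\le e^{-c_\delta\ell_0}.$$
The bound on the heights follows from \eqref{eq:weights}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.Climb}]
Assume $(1+\eta)\kappa<1$. Put
$$\eta_1=\frac{5\delta}{(a+b-1)\kappa},\qquad\eta_2=\frac{\eta(a+b-1)}2,$$
where $\delta\in(0,1/4)$ is so small that $2\delta\le\eta(1-b)$ and $\delta+\eta_1<\eta_2/2$. We will choose a large $M$, and then a large $X_0$. Note that $n\ge e^{X_0}$ is then large too.

Write $X=\sigma_0\kappa^m\log n$ with $\sigma_0\in(\kappa,1]$ and an integer $m\ge0$. Define
$$\sigma=\sigma_0\vee(1+\eta)\kappa,\qquad Y=\sigma\kappa^m\log n,\qquad\sigma'=(1+2\delta-a\sigma)/b.$$
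Then $X\le Y\le(1+\eta)X$ and $\kappa_-\le\sigma'\le1$. Choose integers $j,j'$ such that
$$\ell_0:=\sigma\kappa^j\log n\in[M,M/\kappa),\qquad\ell_0':=\sigma'\kappa_-^{j'}\log n\in[M,M/\kappa_-).$$
Set $i=j-m$. Since $Y=\kappa^{-i}\ell_0$, we have $1\le i\le\lambda^{-1}\log Y$.

Consider the pairs $s\ne t$ with $\ell(s)\in[\ell_0-1,\ell_0]$ and $\ell(t)\in[\ell_0'-1,\ell_0']$. There are at least $2c_0n^2$ of them, where $c_0$ depends on $M$. By Markov's inequality it suffices to show that each is good with probability at least $1-\eps/2$. Each exceptional event below has arbitrarily small probability when $M$ and $X_0$ are large.

\emph{Step 1: $d(s,t)\le j+j'+1$.} Run the walk of Lemma~\ref{L.Growth}(a), with $\delta/2$ in place of $\delta$, for $j$ steps from $s$. Run its reversed version for $j'$ steps from $t$. Core vertices have height $(1-o(1))\log n$, so outside an exceptional event the endpoints $v,y$ satisfy $\ell(v)\ge(1-\delta)\sigma\log n$ and $\ell(y)\ge(1-\delta)\sigma'\log n$. If the walks meet, we are done. Otherwise the pair $(v,y)$ has not been examined, and it is an edge with probability $1-o(1)$ because $r_{vy}\ge cn^{(1-\delta)(1+2\delta)-1}\to\infty$.

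\emph{Step 2: every geodesic is high at time $j$.} Apply Lemma~\ref{L.Growth}(b) to $\{s\}$, and its reversed version to $\{t\}$. Outside an exceptional event, $W^+(A_{i-1}(s))\le e^{(1+\delta)a\kappa Y}$ and every geodesic $v_0,\dots,v_d$ from $s$ to $t$ satisfies
\begin{equation}\label{eq:twosided}
\ell(v_l)\le\beta_l:=(1+\delta)\kappa^{j-l}\sigma\log n,\qquad\ell(v_{d-l})\le\beta_l':=(1+\delta)\kappa_-^{j'-l}\sigma'\log n
\end{equation}
for $0\le l\le d$. In particular \eqref{eq:barrier} holds. Summing geometric series, $\Sigma:=\sum_{l=1}^j\beta_l+\sum_{l=1}^{j'}\beta_l'$ satisfies
$$(a+b-1)\Sigma\le(1+\delta)(a\sigma+b\sigma')\log n\le(1+4\delta)\log n.$$

Call a self-avoiding path from $s$ to $t$ that obeys \eqref{eq:twosided} \emph{low} if $d\le j+j'$, or if $d=j+j'+1$ and $\ell(v_j)<(1-\eta_1)\sigma\log n$. In the first case, bound the height of an interior vertex $v_l$ by $\beta_l$ for $l<j$ and by $\beta'_{d-l}$ for $l\ge j$. In the second case do the same, except that $v_j$ gets the bound $(1-\eta_1)\sigma\log n$. In both cases the bounds add up to at most $\Sigma-\eta_1\sigma\log n$. By \eqref{eq:sums}, the expected number of low paths is at most
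$$(j+j'+1)\,C^{j+j'}\,\frac{W_s^+W_t^-}{L_n}\,n^{1+4\delta-(a+b-1)\eta_1\sigma}\le n^{-\delta+o(1)},$$
since $j+j'=O(\log\log n)$ and $\sigma\geq\kappa$. So, outside an exceptional event, every geodesic has length $j+j'+1>i$ and
\begin{equation}\label{eq:high}
\ell(v_j)\ge(1-\eta_1)\sigma\log n.
\end{equation}

\emph{Step 3: every geodesic is high at time $i$.} Let $F_0=\{v\in A_i(s):\ell(v)<(1-\eta)Y\}$. Condition on the exploration up to level $i-1$, and suppose that $W^+(A_{i-1}(s))\le e^{(1+\delta)a\kappa Y}$. By \eqref{eq:sums}, the mean of $W^+(F_0)$ is at most
$$Ce^{(1+\delta)a\kappa Y+(a+b-1)(1-\eta)Y}\le Ce^{(a+\delta-2\eta_2)Y}.$$
Hence $W^+(F_0)\le e^{a(1-\eta_2)Y}$, except with probability at most $Ce^{-\eta_2Y/2}$. Apply Lemma~\ref{L.Growth}(b) to $F_0$. Outside an exceptional event, all vertices of $F_{j-i}$ have height at most
$$(1+\delta)(1-\eta_2)\sigma\log n<(1-\eta_1)\sigma\log n.$$
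By \eqref{eq:high}, no geodesic from $s$ to $t$ passes through $F_0$. So $(s,t)$ is good.
\end{proof}

\subsection{Proof of Proposition~\ref{P.Middle}}

Let $h^+(v)=d(v,\cK)$, $h^-(v)=d(\cK,v)$ and $k^\pm=\lceil\lambda_\pm^{-1}\log\log n\rceil$. For $v,y\in\cK$ we have $1-p_{vy}\le1/r_{vy}\le n^{1-a-b+o(1)}$. So with probability tending to one the core is a complete digraph, and then
\begin{equation}\label{eq:core}
d(s,t)\le h^+(s)+h^-(t)+1\qquad\text{for all }s,t.
\end{equation}
Put $H_r=\{v:h^+(v)\le r\}$ and
$$\nu_r=\frac1{L_n}\sum_{v\notin H_r}W_v^-W_v^+,\qquad\rho=\frac{1+f'(z_*)}2<1.$$
The number $\nu_r$ bounds the mean growth rate of a search that avoids $H_r$. It is nonincreasing in $r$.

\begin{lemma}\label{L.Core}
For every $\eps>0$ there is an integer $M$ such that, for large $n$, with probability at least $1-\eps$, for all $r\ge0$,
\begin{equation}\label{eq:nu}
\nu_r\le\bar\nu_r:=\begin{cases}\exp(M\kappa^{r-k^+}),&r\le k^+,\\ e^M,&k^+<r<k^++M,\\ \rho,&r\ge k^++M.\end{cases}
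\end{equation}
Moreover, $\liminf_nP(h^+(\xi)<\infty)\ge q^+$.
\end{lemma}

\begin{proof}
Let $M_1$ be large and $r\le k^+$. If $\ell(v)\ge M_1\kappa^{r-k^+}$, then $\frac12\kappa^{-r}\ell(v)\ge\log n$. Lemma~\ref{L.Growth}(a) with $\delta=1/2$ then gives $P(v\notin H_r)\le e^{-3\ell(v)}$. Since $W_v^-W_v^+\le Ce^{2\ell(v)}$, the contribution of these vertices to $\nu_r$ has mean at most $C\exp(-M_1\kappa^{r-k^+})$. The other vertices contribute at most $C\exp(M_1\kappa^{r-k^+})$, by \eqref{eq:sums}. Markov's inequality and a sum over $r$ give the first two cases of \eqref{eq:nu}, for any $M\ge2M_1$, with probability at least $1-Ce^{-M_1}$.

Let $Z_r=W^-(H_r)/L_n$. With probability at least $1-2e^{-3M_1}$, at least half of the vertices of height at least $M_1$ lie in $H_{k^+}$. In that case $Z_{k^+}\ge z_0$, for a constant $z_0>0$ depending on $M_1$.

To continue, we use Sellke's construction \cite{S}. Given $H_0,\dots,H_r$, each $v\notin H_r$ joins $H_{r+1}$ independently with probability $1-\prod_{y\in H_r\setminus H_{r-1}}(1-p_{vy})$. By lack of memory, we can therefore realize $(H_r)$ from i.i.d.\ standard exponentials $\chi_v$, by putting $v$ in $H_{r+1}$ as soon as $\chi_v\le-\sum_{y\in H_r}\log(1-p_{vy})$.

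Let $\bar W_v=W_v^+\wedge n^{(1-b)/2}$. Uniformly in $v,y$,
$$-\log(1-p_{vy})\ge\log(1+r_{vy})\ge(1-o(1))\bar W_vW_y^-/L_n.$$
So for fixed $0<z<z'$ and large $n$, if $Z_r\ge z'$ then $H_{r+1}$ contains $I(z)=\{v:\chi_v\le z\bar W_v\}$. By Chebyshev's inequality, in probability,
$$\frac{W^-(I(z))}{L_n}\to f(z),\qquad\frac{|I(z)|}n\to g(z),\qquad\frac1{L_n}\sum_{v\notin I(z)}W_v^-W_v^+\to f'(z);$$
the variances are $O(n^{b-1})$, $O(1/n)$ and $O(1/n)$. By induction and continuity, for each fixed $m\geq0$, on the event $Z_{k^+}\ge z_0$ we have $Z_{k^++m}\ge f^m(z_0)-o_P(1)$ and
$$\nu_{k^++m+1}\le f'(f^m(z_0))+o_P(1),\qquad|H_{k^++m+1}|/n\ge g(f^m(z_0))-o_P(1).$$
Since $f^m(z_0)\to z_*$ and $g(z_*)=q^+$, both claims follow by taking first $M_1$ and then $m$ large.
\end{proof}

Let $\Omega^+$ be the event \eqref{eq:nu}. Summing a geometric series, for $0\le r_0\le k^+$ and $m\ge0$ we have
\begin{equation}\label{eq:product}
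\prod_{r=r_0}^{r_0+m-1}\bar\nu_r\le\exp(C_M\kappa^{r_0-k^+})\,\rho^m.
\end{equation}

\begin{lemma}\label{L.Competition}
Fix $v\in V_n$ and $R\in\mathbb Z$, and let $\mathcal C_l=\{s:d(s,v)=l,\ h^+(s)\ge R+l\}$. Every vertex of $\mathcal C_{l+1}$ has an out-neighbor in $\mathcal C_l$. For integers $j,m\ge0$ with $R+j\ge0$, and $x>0$,
$$E\big[W^-(\mathcal C_{j+m});\ \Omega^+,\ W^-(\mathcal C_j)\le x\big]\le x\prod_{r=R+j}^{R+j+m-1}\bar\nu_r.$$
\end{lemma}

\begin{proof}
The first claim holds because $h^+$ drops by at most one along an edge.

Give each vertex $y$ the activation time $\min\{h^+(y),R+d(y,v)\}$. This describes a backward breadth-first search started from $\cK$ at time $0$ and from $v$ at time $R$. Let $\mathcal F_r$ record the edges into the vertices activated before time $r$. It determines $H_0,\dots,H_r$ and all distances to $v$ that are at most $r-R$. Hence $\nu_r$ and $\mathcal C_{r-R}$ are $\mathcal F_r$-measurable.

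Let $r=R+l\geq0$. The vertices of $\mathcal C_l$ are activated at time $r$ exactly. A vertex of $\mathcal C_{l+1}$ is activated after time $r$, so it lies outside $H_r$, and it has an edge into $\mathcal C_l$. In either model, these pairs have not been examined in $\mathcal F_r$. Therefore
$$E[W^-(\mathcal C_{l+1})\mid\mathcal F_r]\le\sum_{s\notin H_r}\sum_{y\in\mathcal C_l}W_s^-r_{sy}=\nu_rW^-(\mathcal C_l).$$
Replace $\Omega^+$ by the larger event $\{\nu_r\le\bar\nu_r\text{ for }R+j\le r<R+j+m\}$, and apply this inequality $m$ times.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.Middle}]
Let $\Omega$ be the intersection of $\Omega^+$, its reversed version and the event \eqref{eq:core}. Choose $M$ so that $P(\Omega)\ge1-\eps/2$ for large $n$. Constants may now depend on $M$. Recall that $|A|\le CW^-(A)$ for every set $A$.

a) Use Lemma~\ref{L.Competition} with $R=m=\lceil C\log n\rceil$, $j=0$ and $x=W_v^-$, and sum over $v$. The expected number of pairs $(s,v)$ with $d(s,v)=R$ and $h^+(s)\ge2R$, on $\Omega$, is at most $Cn\rho^R=o(1)$ for a large constant in $R$. Let $\Omega_n$ be the part of $\Omega$ on which there is no such pair, in either direction. On $\Omega_n$, if $R\le d(s,t)<\infty$, then $h^+(s)<2R$ and $h^-(t)<2R$. So $d(s,t)\le4R$ by \eqref{eq:core}.

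b) Let $v=\xi$ and $J=\lceil2\log T/(\lambda_+\wedge\lambda_-)\rceil$. Then $\kappa_\pm^J\le T^{-2}$. A large $T_0$ forces $n$ to be large, so also $2J\le k^\pm$. For $s,t$ with $d(s,v)<\infty$ and $d(v,t)<\infty$, put
$$e^+(s)=d(s,v)-h^+(s)+k^+,\qquad e^-(t)=d(v,t)-h^-(t)+k^-.$$
We claim that on $\Omega$, except with probability $e^{-T}/2$:
\begin{enumerate}
\item[(i)] $e^+(s)>2J$ whenever $K<d(s,v)<\infty$;
\item[(ii)] at most $n^{1/3}$ vertices $s$ satisfy $e^+(s)\le k^++k^--2J$.
\end{enumerate}

For (i), take $R=k^+-2J$ and $j=0$ in Lemma~\ref{L.Competition}. If (i) fails, then $\mathcal C_K\ne\varnothing$. By \eqref{eq:product}, this happens on $\Omega$ with probability at most $CE[W_\xi^-]\exp(C_M\kappa^{-2J})\rho^K$. Since $\kappa^{-2J}$ is bounded by a power of $T$, this is at most $e^{-2T}$ when $K\ge T^C$ with $C$ large.

For (ii), take $R=2J-k^-$ and $j=k^--J$. The set in (ii) is then $\bigcup_l\mathcal C_l$. Apply the reversed Lemma~\ref{L.Growth}(b) to $\{v\}$, with $\delta=1/2$ and $\ell_0=C_1T$, and use $P(\ell(\xi)>\ell_0)\le e^{-\ell_0}$. For large $C_1$, except with probability $e^{-2T}$, all $l\le j$ satisfy
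$$W^-(\mathcal C_l)\le\exp(2C_1T\kappa_-^{J-k^-})\le n^{C/T}\le n^{1/10}.$$
Likewise $\exp(C_M\kappa^{J-k^+})\le n^{1/10}$. Since $R+j=J$, Lemma~\ref{L.Competition} and \eqref{eq:product} show that the mean of $\sum_l|\mathcal C_l|$, restricted to this event and to $\Omega$, is at most $Cn^{1/5}$. Thus (ii) fails on $\Omega$ with probability at most $e^{-2T}+Cn^{-2/15}$. As $T\le(\log\log n)^2$, the claim follows.

Now suppose that $\Omega$, (i), (ii) and their reversed versions hold, and let $(s,t)$ be counted by $N_v(K)$. Then $d(s,v)+d(v,t)=d(s,t)$, so \eqref{eq:core} gives
$$e^+(s)+e^-(t)\le k^++k^-+1.$$
By (i), both terms are at least $2J+1$. Hence both are at most $k^++k^--2J$. By (ii), there are at most $n^{2/3}$ such pairs.
\end{proof}

\subsection{Proof of Proposition~\ref{P.Ends}}

\begin{proof}
Let $s,t$ be independent uniform vertices. Write $o_*(1)$ for a quantity that vanishes when first $n\to\infty$ and then $k\to\infty$.

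We begin with reachability. Let $I_k(s)=1(A_k(s)\ne\varnothing)$, and let $I_k'(t)$ be its reversed version. By Lemma~\ref{L.Local}, with probability tending to one, $h^+(s)$, $h^-(t)$ and $d(s,t)$ all exceed $k+1$. Then $1(h^+(s)<\infty)\le I_k(s)$. Since $E[I_k(s)]=q^++o_*(1)$, Lemma~\ref{L.Core} shows that these two indicators differ with probability $o_*(1)$. The same holds for $t$. By \eqref{eq:core}, with probability tending to one,
$$1(h^+(s)<\infty)\,1(h^-(t)<\infty)\le1(d(s,t)<\infty)\le I_k(s)I_k'(t).$$
By Lemma~\ref{L.Local}, $n^{-1}\sum_yI_k'(y)$ concentrates around its mean, which is $q^-+o_*(1)$. So the fraction $Q(s)$ of vertices reachable from $s$ satisfies
\begin{equation}\label{eq:reach}
E|Q(s)-q^-I_k(s)|=o_*(1).
\end{equation}

Fix $1\le j\le K<k$. Let $\mathcal E$ be the event that $d(s,t)>k+1$ and that the geodesics from $s$ to all vertices within distance $k+1$ are unique. Then $P(\mathcal E)\to1$. Condition on $\mathcal E$, on $s$ and $t$, on the sets $A_0(s),\dots,A_{k+1}(s)$, and on all edges except those from $A_k(s)$ to $A_{k+1}(s)$. (In the undirected model their reversals are excluded too.)

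Each $y\in A_{k+1}(s)$ has exactly one in-neighbor in $A_k(s)$. It equals $y'$ with conditional probability proportional to $p_{y'y}/(1-p_{y'y})$. The weights involved are tight, so this probability is $(1+o_P(1))W_{y'}^+/W^+(A_k(s))$, uniformly in $y,y'$. On the other hand, the number of geodesics from $s$ to $t$ through $y$ is determined by the conditioning. Therefore, for $v\in A_j(s)$, the conditional mean of $\pi_{st}(v)$ is
\begin{equation}\label{eq:exchange}
(1+o_P(1))\,1(d(s,t)<\infty)\,\Theta_k(s,v).
\end{equation}

Let $v^*$ maximize $\Theta_k(s,\cdot)$ on $A_j(s)$. Lemmas~\ref{L.Local} and~\ref{L.Ray} give $E[I_k(s)(1-\Theta_k(s,v^*))]=o_*(1)$. On $\mathcal E\cap\{d(s,t)<\infty\}$, both $\pi_{st}$ and $\Theta_k(s,\cdot)$ are probability vectors on $A_j(s)$. By \eqref{eq:exchange}, both put expected mass $o_*(1)$ outside $v^*$. Hence
$$E\sum_{v\in A_j(s)}\big|\pi_{st}(v)-1(d(s,t)<\infty)\Theta_k(s,v)\big|=o_*(1).$$
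Move the average over $t$ inside the absolute value, use \eqref{eq:reach}, and sum over $j\le K$.
\end{proof}

\subsection{Proof of Theorem~\ref{T.Betweenness}}

We first describe $D^+$ as the progeny of a branching process. Let $\zeta=\zeta(T_\emptyset)$.

\begin{lemma}\label{L.Progeny}
If $\zeta=z_*$, then $D^+=0$. Given $U$ and $\zeta<z_*$, the sets $\{v:\varphi^k(v)=\emptyset\}$, $k\ge0$, are the generations of a branching process. The children of an individual $v$ of generation $k$ have Poisson labels with intensity
$$W_v^-\,w^+(u)\exp\big(-f^{k+1}(\zeta)w^+(u)\big)\,du.$$
\end{lemma}

\begin{proof}
If $\zeta=z_*$, then $T_\emptyset$ is finite and no ray passes through $\emptyset$. Otherwise let $\varphi^k(v)=\emptyset$, so that $z:=\zeta(T_v)=f^k(\zeta)$ by \eqref{eq:ray}. Any $s$ with $\varphi(s)=v$ is one of the new in-neighbors given to $v$ in the construction of $\cT$. For such an in-neighbor, let $\eta_s$ be the clock of $T_s$ with $T_{sv}$ deleted. By \eqref{eq:clock}, $\varphi(s)=v$ if and only if $\eta_s>f(\zeta(T_{sv}))$.

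This condition is equivalent to $\eta_s>f(z)$. In the directed model that is immediate. In the undirected model one implication is \eqref{eq:ray}. For the other, $\eta_s>f(z)$ gives $f(\eta_s)>z$, and then $z=f(\eta_s)\wedge\zeta(T_{sv})$ forces $\zeta(T_{sv})=z$.

The pairs (label of $s$, $\eta_s$) form a Poisson process. By Lemma~\ref{L.Clock}, its points with $\eta_s>f(z)$ have the stated intensity. In the directed model this process is independent of the earlier conditioning. In the undirected model the earlier conditioning is $\min_sf(\eta_s)=z$ if $k=0$, and $\eta_v=\min_sf(\eta_s)>z$ if $k\ge1$. Either way it concerns only the points with $f(\eta_s)\le z$, so it does not affect those with $\eta_s>f(z)$. Different $v$ in one generation use disjoint parts of $\cT$.
\end{proof}

Consider this process started from in-weight $w$, with $f(\zeta)=z$. By Campbell's formula its mean progeny is $w\,m(z)$, where
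\begin{equation}\label{eq:m}
m(z)=\sum_{k\ge0}(g\circ f^k)'(z)=g'(z)+f'(z)m(f(z)).
\end{equation}
By \eqref{eq:elastic},
\begin{equation}\label{eq:deriv}
(f^k)'(z)\le\bar\kappa^kf^k(z)/z,\qquad0<z\le z_*.
\end{equation}
So $m$ is continuous on $(0,z_*]$, with $g'(z_*)\le m(z)\le C/z$. In particular $D^+<\infty$ almost surely.

\begin{lemma}\label{L.Moments}
\begin{enumerate}
\item[a)] There is a continuous, strictly positive, $\lambda$-periodic function $\psi$ with $\int_0^\lambda\psi=q^+$ such that $z\log(1/z)\,m(z)=\psi(\log\log(1/z))+o(1)$ as $z\downarrow0$.
\item[b)] The variance of the progeny is at most $Cwz^{-1-1/a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) For large $t$ put $z=\exp(-e^t)$, $H(t)=z\log(1/z)m(z)$ and $\tau(t)=\log\log(1/f(z))$. By \eqref{eq:f},
$$\tau(t)=t-\lambda+O(e^{-t}),\qquad\tau'(t)=\frac{zf'(z)}{f(z)}\cdot\frac{\log(1/z)}{\log(1/f(z))}=1+O(e^{-t}).$$
Equation \eqref{eq:m} becomes $H(t)=\tau'(t)H(\tau(t))+O(e^{-t})$, with a nonnegative error term.

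Fix a large $T$. For $t\in[T,T+\lambda]$ and $0\le i\le j$, the point $\tau^i(t+j\lambda)$ is within $O(e^{-T})$ of $t+(j-i)\lambda$, because the errors form a geometric series. Iterating gives, uniformly in $t$ and $j$,
\begin{equation}\label{eq:H}
H(t+j\lambda)=(1+O(e^{-T}))\,H(\tau^j(t+j\lambda))+O(e^{-T}),
\end{equation}
where the last term is nonnegative. Hence $H$ is bounded away from zero and infinity on $[T,\infty)$.

The derivative of $\tau^j$ is bounded near $t+j\lambda$, so $|\tau^{j+1}(t+(j+1)\lambda)-\tau^j(t+j\lambda)|\le Ce^{-j\lambda}$. Thus $H(\tau^j(t+j\lambda))$ converges uniformly in $t$ as $j\to\infty$. By \eqref{eq:H}, the sequence $H(\cdot+j\lambda)$ is uniformly Cauchy up to an error $O(e^{-T})$. Since $T$ can be increased by any multiple of $\lambda$, the sequence converges uniformly. Its limit $\psi$ is continuous, positive and periodic. Finally, by \eqref{eq:m},
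$$\int_{\tau(t)}^tH=\int_z^{f(z)}m=\sum_{k\ge0}\big(g(f^{k+1}(z))-g(f^k(z))\big)=q^+-g(z)\to q^+.$$

b) Let $wV_N(z)$ be the variance of the total size of generations $1,\dots,N$. The variance formula for Poisson sums gives $V_N(z)\le\omega(z)+f'(z)V_{N-1}(f(z))$, where
$$\omega(z)=E\big[W^+e^{-zW^+}(1+W^-m(f(z)))^2\big]\le\frac C{f(z)^2}\int_0^\infty u^{-a-2b}e^{-czu^{-a}}du\le Cz^{-1-1/a}.$$
By \eqref{eq:deriv} and $f^k(z)\ge z$,
$$V_N(z)\le\sum_{k\ge0}(f^k)'(z)\,\omega(f^k(z))\le\frac Cz\sum_{k\ge0}\bar\kappa^kf^k(z)^{-1/a}\le Cz^{-1-1/a}.$$
Now let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Betweenness}]
a) Let $B_v^+=n^{-1}\sum_{s:\,1\le d(s,v)\le K}\sum_t\pi_{st}(v)$, and let $B_v^-$ be its reversed version. Then
$$\Big|\frac{B_v}n-B_v^+-B_v^-\Big|\le\frac{N_v(K)+\#\{s:d(s,v)\le K\}\cdot\#\{t:d(v,t)\le K\}}n.$$
For $v=\xi$, the right-hand side vanishes in probability when $n\to\infty$ and then $K\to\infty$, by Proposition~\ref{P.Middle} and Lemma~\ref{L.Local}.

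The expectation in Proposition~\ref{P.Ends} is $1/n$ times the expectation of a sum over pairs $(s,v)$. Summing in the other order gives
$$\lim_{k\to\infty}\limsup_{n\to\infty}E\bigg|B_\xi^+-q^-\sum_{s:\,1\le d(s,\xi)\le K}\Theta_k(s,\xi)\bigg|=0.$$
The last sum depends only on a ball of fixed radius around $\xi$, and it is continuous in the weights. By Lemma~\ref{L.Local} it converges in distribution, jointly with its reversed version, to the same sum on $\cT$. By Lemma~\ref{L.Ray}, that sum tends to $D^+$ almost surely when $k\to\infty$ and then $K\to\infty$. Thus $B_\xi/n\Rightarrow\cB$. For two independent uniform vertices the same argument gives independent limits, which implies the convergence of the empirical distribution.

b) By Lemma~\ref{L.Clock} we may write $\zeta=(\chi_+/W^+)\wedge z_*$, where $\chi_+$ is a standard exponential independent of $U$. Define $\chi_-$ by reversal. Then $(\chi_+,\chi_-)$ is independent of $U$. Its coordinates are independent in the directed model and equal in the undirected one.

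Condition on $U=u$ and $\chi_+=\chi$, and let $Z=u\log(e/u)D^+$. If $\zeta<z_*$, then $f(\zeta)$ is within constant factors of $\chi^\kappa u^{1-b}$, and $\log(e/u)\le C(1+\chi)(1+\log^+(1/\zeta))$. Lemma~\ref{L.Moments} therefore gives
\begin{equation}\label{eq:Z}
E[Z\mid u,\chi]\le C(1+\chi)\chi^{-\kappa},\qquad\mathrm{Var}(Z\mid u,\chi)\le Cu^{1-\kappa}\log^2(e/u)\,\chi^{-\kappa(1+1/a)}.
\end{equation}
For fixed $\chi$ and $u\downarrow0$, the variance tends to zero. For the mean, \eqref{eq:f}, Lemma~\ref{L.Moments}(a) and the periodicity of $\psi$ give
$$w^-(u)\,m(f(\zeta))\sim\frac{c_-u^{-b}\,\psi(\log\log(1/\zeta))}{A\kappa\,\zeta^\kappa\log(1/\zeta)}\sim\frac{\chi^{-\kappa}}{\Gamma(1-\kappa)}\cdot\frac{\psi(\log\log(1/u)+\log a)}{u\log(1/u)}.$$
Set $\Psi_+(t)=q^-\psi(t+\log a)$ and $X_+=\chi_+^{-\kappa}/\Gamma(1-\kappa)$, and define $\Psi_-,X_-$ by reversal. Note that $E[X_\pm]=1$. We have shown that, given $U=u\downarrow0$,
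\begin{equation}\label{eq:condlimit}
u\log(e/u)\,\cB=X_+\Psi_+(\log\log(1/u))+X_-\Psi_-(\log\log(1/u))+o_P(1).
\end{equation}

We also need uniform integrability. For $1<p<2$, H\"older's inequality gives $E[Z^p]\le E[Z]^{2-p}E[Z^2]^{p-1}$. By \eqref{eq:Z}, $E[Z^p\mid u,\chi]$ is at most $C\chi^{-\kappa(1+(p-1)/a)}$ for $\chi\le1$, and at most $C\chi^2$ for $\chi>1$. Since $\kappa_\pm<1$, there is a $p>1$ with
\begin{equation}\label{eq:UI}
\sup_{0<u\le1}E\big[(u\log(e/u)\cB)^p\mid U=u\big]<\infty.
\end{equation}

By \eqref{eq:UI}, $P(\cB>x,\,U>x^{-1/2})\le Cx^{-(p+1)/2}=o(1/(x\log x))$. On the remaining range substitute $u=y/(x\log x)$, to get
$$x\log x\;P(\cB>x,\,U\le x^{-1/2})=\int_0^{\sqrt x\log x}P\Big(u\log(e/u)\cB>y\,\frac{\log(e/u)}{\log x}\ \Big|\ U=u\Big)\,dy.$$
The integrand is at most $1\wedge Cy^{-p}$. For fixed $y$, we have $\log(e/u)/\log x\to1$ and $\log\log(1/u)-\log\log x\to0$. Take any sequence $x\to\infty$ along which $\Psi_\pm(\log\log x)$ converge, say to $\psi_\pm$. By \eqref{eq:condlimit} and dominated convergence, the integral tends to
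$$\int_0^\infty P(\psi_+X_++\psi_-X_->y)\,dy=\psi_++\psi_-.$$
Since $\Psi_\pm$ are bounded away from zero and infinity, this proves (b).
\end{proof}

\subsection{Proof of Theorem~\ref{T.Universal}}

\begin{proof}
\emph{Upper bound.} Take $\Omega_n$ from Proposition~\ref{P.Middle}, with $\eps/4$ in place of $\eps$.

Suppose first that $\log x>(\log\log n)^2$. On $\Omega_n$, every routing has $\sum_v\Lambda_v\le Cn^2\log n$. So at most $Cn\log n/x\le nx^{-1+\eps}$ vertices have load above $nx$, provided $x_0$ is large.

Otherwise let $T=\log x$ and $K=\lceil T^C\rceil$. By Markov's inequality, with probability at least $1-\eps/2$, at most $4n/(\eps x)$ vertices have $N_v(K)>n^{2/3}$. Any other vertex with $\Lambda_v>nx$ receives load at least $nx/2$ from geodesics on which it is within distance $K$ of an end. Under any routing, the total load of this kind is at most $2Kn^2$. Hence
$$\#\{v:\Lambda_v>nx\}\le(4/\eps+4K)\,n/x\le nx^{-1+\eps}.$$

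\emph{Lower bound.} Choose a small $\eta\le\eps/2$ with $(1+5\eta)(1+\eta)/(1-2\eta)\le1+\eps$. Apply Proposition~\ref{P.Climb} with $\eps/4$ and $X=\log x/(1-2\eta)\le\log n$. Put
$$\beta_l=(1+\eta)\kappa^{i-l}Y,\qquad\mathcal V=\{v:(1-\eta)Y\le\ell(v)\le\beta_i\}.$$
Then $|\mathcal V|\le ne^{-(1-\eta)Y}$, and all the traffic of the good pairs passes through $\mathcal V$. It remains to show that no routing can concentrate this traffic on a small part of $\mathcal V$.

For $v\in\mathcal V$, let $G_v$ be the number of vertices $s$ having a geodesic of length $i$ to $v$ that obeys \eqref{eq:barrier}. Let $1\le l\le i$ and $\ell(y)\le\beta_l$. By \eqref{eq:sums}, the expected number of self-avoiding paths $v_0,\dots,v_l=y$ with $\ell(v_m)\le\beta_m$ for all $m$ is at most
$$C^l\,W_y^-\exp\Big((a+b-1)\sum_{m<l}\beta_m\Big)\le C^le^{b\beta_l+a\kappa\beta_l}=C^le^{\beta_l}.$$

Consider two different sources counted by $G_v$, each with such a geodesic. A common vertex of the two geodesics has the same index on both. So the first geodesic shares no edge with the part of the second that precedes their first meeting. Summing over the index of that meeting gives
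$$E[G_v^2]\le C^ie^{\beta_i}\Big(1+\sum_{l=1}^iC^le^{\beta_l}\Big)\le Y^Ce^{2(1+\eta)Y},$$
where we used $i\le\lambda^{-1}\log Y$. For large $x_0$, Markov's inequality shows that
\begin{equation}\label{eq:second}
\sum_{v\in\mathcal V}G_v^2\le ne^{(1+4\eta)Y}
\end{equation}
with probability at least $1-\eps/4$.

Assume \eqref{eq:second} and the conclusion of Proposition~\ref{P.Climb}, and fix any routing. Let $n\Lambda_v'$ be the load that $v$ receives from good pairs as the vertex $v_i$ of their geodesics. Then $\Lambda_v'\le G_v\wedge(\Lambda_v/n)$ and $\sum_{v\in\mathcal V}\Lambda_v'\ge c_0n$. Since $x\le e^{(1-2\eta)Y}$, the vertices with $\Lambda_v'\le x$ contribute at most $ne^{-\eta Y}\le c_0n/2$ to this sum. By the Cauchy-Schwarz inequality,
$$\#\{v:\Lambda_v>nx\}\ge\frac{(c_0n/2)^2}{\sum_{v\in\mathcal V}G_v^2}\ge ne^{-(1+5\eta)Y}\ge nx^{-1-\eps}.$$
None of the exceptional events depends on the routing, and their total probability is at most $\eps$.
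\end{proof}

\end{document}
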